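\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bsA}{\boldsymbol{A}}
\newcommand{\bsD}{\boldsymbol{D}}
\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\bsK}{\boldsymbol{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
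\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Witten Index and Domain Walls]{The Witten Index of Dirac Operators with Domain Walls and the Instantons of Gaiotto, Moore, and Witten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bsD=(d/dt)+\bsA$ be a $(1+1)$-dimensional Dirac operator whose matrix-valued mass has $N$ domain walls running to infinity in arbitrary directions. Such operators arise by linearizing the instanton equation
\[
(\partial_t+i\partial_x)\phi=\ol{\nabla W(\phi)}
\]
of Gaiotto, Moore, and Witten, and they violate the trace ideal hypotheses of the existing index theory for $(d/dt)+\bsA$. We prove a trace formula for $\bsD$. It shows that the Witten index is half the sum of the eta invariants of the walls, and it yields the Fredholm indices of $\bsD$ in exponentially weighted spaces.

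We then turn to the nonlinear equation. For any number of fields and critical values in general position, every bounded solution is exponentially close to a vacuum away from a planar web, with constants depending only on $W$ and $\sup|\phi|$. If the solitons are nondegenerate, the index theorem therefore applies to every nonconstant bounded solution. For one field we determine all bounded solutions. Apart from vacua and solitons, they form one $(N-1)$-parameter family for each convex $N$-gon of critical values that lifts to the field space. On each family the weighted linearization is onto, and the Witten index equals $(N/2)-1$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction and Review}\label{s1}

For a path $\{A(t)\}_{t\in\bbR}$ of self-adjoint operators with compact resolvents and invertible limits $A_\pm$, the index of $(d/dt)+\bsA$ is the spectral flow of the path \cite{RS95}. In the presence of essential spectrum, this equality is a consequence of a trace formula involving Krein's spectral shift function \cite{Pu08}, \cite{GLMST11}. The trace formula survives when the Fredholm property is lost, and it then computes the Witten index \cite{CGPST}. Carey, Gesztesy, Grosse, Levitina, Potapov, Sukochev, and Zanin \cite{CGGLPSZ} established it for a class of $(1+1)$-dimensional differential operators. Later work treats all dimensions \cite{CLPS}, \cite{CGLNSZ}, Callias-type operators \cite{Fu24}, and unbounded perturbations \cite{Tr26}. In all of these results the derivative of the path has to decay at infinity in a relative trace ideal sense.

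Appendix C of \cite{CGGLPSZ} identifies an operator from physics that this theory does not reach, namely the Dirac operator of Gaiotto, Moore, and Witten \cite{GMW15}. Its coefficients vary across walls that are oblique to the $t$-axis. It is shown in \cite{CGGLPSZ} that already for one straight wall the path has no norm resolvent limits and the relevant resolvent differences are not compact. Whether the operator is Fredholm is left open there.

The index of this operator matters because it is the expected dimension of the spaces of instantons on which the web formalism of \cite{GMW15} is built. The algebraic side of that formalism has been developed rigorously \cite{KKS16}, and Floer theories based on the instanton equation have been constructed in other settings \cite{Ha15}, \cite{Wa22}. The statements that entire solutions look like webs, that their moduli spaces have the predicted dimensions, and that the predicted solutions exist are supported in \cite{GMW15} by physical arguments.

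In this paper we prove the index formula and the web structure for any number of fields, and we solve the moduli problem completely for one field.

\subsection{The Model Operator.}
We write $z=t+ix$ for points of $\bbR^2$. For an $n\times n$ matrix $V$ put
\[
M(V)=\begin{pmatrix}0&V^*\\V&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}I_n&0\\0&-I_n\end{pmatrix}.
\]
Given a matrix-valued function $V$ on $\bbR^2$, the model operator in $L^2(\bbR^2)\otimes\bbC^{2n}$ is
\begin{equation}\label{model}
\bsD=\frac{d}{dt}+\bsA,\quad A(t)=i\sigma_3\frac{d}{dx}+M(V(t,\cdot\,)),\quad
\dom(\bsD)=W^{1,2}(\bbR^2)\otimes\bbC^{2n}.
\end{equation}
We set $\bsH_1=\bsD^*\bsD$ and $\bsH_2=\bsD\bsD^*$.

\begin{hypothesis}\label{h1}
The function $V$ is smooth, and bounded together with all its derivatives. There are angles $\theta_1<\dots<\theta_N<\theta_1+2\pi$, disjoint sectors $\Sigma_j=\{z\ne0\,|\,|\arg z-\theta_j|\le\kappa\}$ with $0<\kappa<\pi/2$, invertible matrices $\Lambda_1,\dots,\Lambda_N=\Lambda_0$, and smooth matrix functions $V_j$ on $\bbR$ with bounded derivatives, such that for some $c,C>0$:\\
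$(i)$ $|V_j(y)-\Lambda_j|+|V_j(-y)-\Lambda_{j-1}|\le Ce^{-cy}$ for $y\ge0$.\\
$(ii)$ $|V(z)-V_j(y)|\le Ce^{-c|z|}$ for $z=e^{i\theta_j}(s+iy)\in\Sigma_j$.\\
$(iii)$ $|V(z)-\Lambda_j|\le Ce^{-c|z|}$ for $z$ between $\Sigma_j$ and $\Sigma_{j+1}$ $($indices modulo $N)$.
\end{hypothesis}

The \emph{wall operators} are the self-adjoint operators
\[
A_j=i\sigma_3\frac{d}{dy}+M(V_j),\qquad \dom(A_j)=W^{1,2}(\bbR)\otimes\bbC^{2n}.
\]

\subsection{The Witten Index.}
Since $e^{-\tau\bsH_1}-e^{-\tau\bsH_2}$ need not be compact, we take the matrix trace first, as Callias \cite{Ca78} and Weinberg \cite{We81} did. In terms of integral kernels, define
\begin{equation}\label{defI}
I(\tau)=\int_{\bbR^2}\tr\big(e^{-\tau\bsH_1}(z,z)-e^{-\tau\bsH_2}(z,z)\big)\,d^2z,\qquad
\ind_W(\bsD)=\lim_{\tau\to\infty}I(\tau).
\end{equation}
If the difference of semigroups is trace class, this is the usual semigroup regularized Witten index. Following \cite{APS75}, for a wall operator $A$ we put
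\begin{equation}\label{defeta}
\eta_\tau(A)=\int_0^\tau\frac{d\tau'}{(\pi\tau')^{1/2}}\int_\bbR\tr\big(Ae^{-\tau'A^2}\big)(y,y)\,dy,\qquad
\eta(A)=\lim_{\tau\to\infty}\eta_\tau(A).
\end{equation}
Finally, let $\langle z\rangle=(1+|z|^2)^{1/2}$. We denote by $\ind_\delta(\bsD)$ the index of
\begin{equation}\label{weighted}
\bsD\colon e^{\delta\langle z\rangle}W^{1,2}(\bbR^2)\otimes\bbC^{2n}\to e^{\delta\langle z\rangle}L^2(\bbR^2)\otimes\bbC^{2n}
\end{equation}
whenever this operator is Fredholm.

\subsection{The Principal Trace Formula.}
The following result is proved in Sections \ref{s3} and \ref{s4}.

\begin{theorem}\label{main1}
Assume Hypothesis \ref{h1}. Then the following assertions hold:\\
$(i)$ The integrals in \eqref{defI} and \eqref{defeta} converge absolutely, the limits exist, and
\begin{equation}\label{PTF}
I(\tau)=\frac12\sum_{j=1}^N\eta_\tau(A_j),\quad\tau>0,\qquad
\ind_W(\bsD)=\frac12\sum_{j=1}^N\eta(A_j).
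\end{equation}
$(ii)$ $\bsD$ is Fredholm in $L^2(\bbR^2)\otimes\bbC^{2n}$ if and only if all $A_j$ are injective.\\
$(iii)$ The operator \eqref{weighted} is Fredholm for all sufficiently small $\delta\neq0$, and
\begin{equation}\label{index}
\ind_{\delta}(\bsD)=\frac12\sum_{j=1}^N\big[\eta(A_j)+\sgn(\delta)\dim\ker(A_j)\big].
\end{equation}
In particular, $\ind_W(\bsD)=[\ind_\delta(\bsD)+\ind_{-\delta}(\bsD)]/2$.
\end{theorem}

\begin{remark}
$(i)$ Let $N=2$, $\theta_1=0$, $\theta_2=\pi$. Then $A_1=A_+$, and $A_2$ is unitarily equivalent to $-A_-$. Thus \eqref{PTF} reads $I(\tau)=[\eta_\tau(A_+)-\eta_\tau(A_-)]/2$, which is the semigroup form of the trace formula of \cite{Pu08}, \cite{CGGLPSZ}, \cite{CLPS}.\\
$(ii)$ The example in \cite[App.~C]{CGGLPSZ} has $V=e^{-i\theta}\tanh(x\cos\theta+t\sin\theta)$. Here $N=2$, and the kernel of each wall operator is spanned by a constant vector times $1/\cosh y$. So that operator is not Fredholm. By \eqref{straight} below its Witten index is $0$, and hence its weighted indices are $\pm1$. \hfill$\diamond$
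\end{remark}

\subsection{Instantons and Webs.}
Put $\db=\partial_t+i\partial_x$ and $\partial=\partial_t-i\partial_x$, without the customary factor $1/2$, so that $\partial\db=\Delta$.

\begin{hypothesis}\label{h2}
$W$ is a polynomial on $\bbC^n$. Its set $\cV$ of critical points $($the vacua\,$)$ is finite and nonempty, and the Hessian $W''(a)$ is invertible for $a\in\cV$. The critical values $w_a=W(a)$ are distinct, and no three of them are collinear.
\end{hypothesis}

An \emph{instanton} is a bounded smooth solution $\phi\colon\bbR^2\to\bbC^n$ of
\begin{equation}\label{inst}
\db\phi=\ol{\nabla W(\phi)}.
\end{equation}
This is the $\zeta$-instanton equation of \cite{GMW15} for the flat metric, with $\zeta$ absorbed into $W$. No behavior at infinity is prescribed. The linearization of \eqref{inst} is the real-linear operator
\begin{equation}\label{lin}
\cL\psi=\db\psi-\ol{W''(\phi)\psi}.
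\end{equation}
Its complexification, via $\psi\mapsto(\psi,\ol\psi)$, is the operator \eqref{model} with $V=-W''(\phi)$.

A \emph{soliton} is a nonconstant instanton of the form $f(y)$, where $z=e^{i\theta}(s+iy)$. It is a gradient line of $\Im(e^{i\theta}W)$ joining two vacua. We call it \emph{nondegenerate} if the wall operator with profile $-W''(f)$ has a one-dimensional kernel, that is, only the zero mode due to translation. For $n=1$ this always holds, by Lemma \ref{l3.1}.

Our approach to \eqref{inst} is to use a scalar potential. Since $\db(W(\phi))=|\nabla W(\phi)|^2$ is real, there is a real function $u$, unique up to a constant, with
\begin{equation}\label{pot}
\partial u=W(\phi),\qquad\Delta u=|\nabla W(\phi)|^2.
\end{equation}
The potential of the vacuum $a$ is $\ell_a(z)=\Re(w_az)$. A \emph{tropical polynomial} is a function
\[
T=\max_{a\in\cV'}(\ell_a-b_a),\qquad\emptyset\ne\cV'\subseteq\cV,\quad b_a\in\bbR.
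\]
Its \emph{web} $\Gamma(T)$ is the set where $T$ is not differentiable. The \emph{region of $a$} is the interior of $\{T=\ell_a-b_a\}$. The next result is proved in Section \ref{s5}.

\begin{theorem}\label{main2}
Assume Hypothesis \ref{h2} and let $L>0$.\\
$(i)$ There are $c,C>0$, depending only on $W$ and $L$, such that for every instanton $\phi$ with $|\phi|\le L$ there is a tropical polynomial $T$ with
\begin{align}
&T\le u\le T+C\quad\text{on }\bbR^2,\label{trop}\\
&|\phi(z)-a|\le Ce^{-c\dist(z,\Gamma(T))}\quad\text{in the region of }a.\label{expweb}
\end{align}
$(ii)$ Suppose that $\phi$ is nonconstant and that all solitons are nondegenerate. Then $\phi$ converges exponentially to a soliton along each of the $N\geq 2$ ends of $\Gamma(T)$, and $V=-W''(\phi)$ satisfies Hypothesis \ref{h1}. Consequently, $\bsD$ is not Fredholm in $L^2(\bbR^2)\otimes\bbC^{2n}$, and for small $\delta>0$,
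\begin{equation}\label{GMW}
\ind_\delta(\bsD)=\sum_{j=1}^N\frac{\eta(A_j)+1}{2}=\ind_W(\bsD)+\frac N2.
\end{equation}
\end{theorem}

Up to sign conventions, the summands in \eqref{GMW} are the fermion numbers of the solitons, and \eqref{GMW} is the dimension formula expected in \cite{GMW15}.

\subsection{The Case of One Field.}
Let $n=1$, and let $K\subset\bbC$ be a closed convex polygon with $N\ge3$ vertices $w_j=W(a_j)$, $a_j\in\cV$. We call $K$ \emph{admissible} if there is a continuous map $\sigma\colon K\to\bbC$ with
\[
W(\sigma(q))=q,\quad q\in K,\qquad\sigma(w_j)=a_j,\quad1\le j\le N.
\]
Such a map is unique (see Section \ref{s6}). We write $\ell_j=\ell_{a_j}$, and for $b\in\bbR^N$ we put $T_b=\max_j(\ell_j-b_j)$. Sections \ref{s6} and \ref{s7} contain the proof of the following classification.

\begin{theorem}\label{main3}
Assume Hypothesis \ref{h2} with $n=1$.\\
$(i)$ An instanton is either a vacuum, or a soliton, or a diffeomorphism of $\bbR^2$ onto $\sigma(\operatorname{int}K)$ for an admissible polygon $K$.\\
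$(ii)$ Let $K$ be admissible. For every $b\in\bbR^N$ there is exactly one instanton $\phi_b$ with polygon $K$ that has a potential $u_b$ satisfying
\[
u_b(z)-T_b(z)\to0\quad\text{as }\dist(z,\Gamma(T_b))\to\infty.
\]
The map $b\mapsto\phi_b$ is a bijection from $\bbR^N/\bbR(1,\dots,1)$ onto the set of instantons with polygon $K$. Moreover, $T_b\le u_b\le T_b+C$ with $C$ independent of $b$.\\
$(iii)$ For $\phi=\phi_b$ and small $\delta>0$, the operator \eqref{weighted} is onto and its kernel has dimension $N-1$. The Witten index is
\[
\ind_W(\bsD)=\frac N2-1.
\]
\end{theorem}

Translation by $z_0$ replaces $b_j$ by $b_j+\ell_j(z_0)$. Hence each admissible triangle carries exactly one instanton up to translation.

\begin{remark}
Let $W(\phi)=\phi-\phi^{k+1}/(k+1)$, $k\ge3$. The critical values lie on the circle of radius $k/(k+1)$. The polynomial $W$ is injective on the closed unit disc, since $\Re W'>0$ inside it, and $|W|\ge k/(k+1)$ on the unit circle. So any three or more critical values span an admissible polygon.

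For $k=3$ this proves existence and uniqueness of the domain wall junction proposed in \cite{GT99}, \cite{CHT00} and studied numerically in \cite{Sa99}. An explicit junction is known in a special model with several fields \cite{OINS99}. Triple junctions for second-order Allen--Cahn systems are constructed in \cite{BGS96}, \cite{AG24}, \cite{SS24}. We are not aware of an earlier existence theorem for \eqref{inst} with a general polynomial $W$, or of an earlier classification. For $n\ge2$ we prove neither existence nor transversality of junctions. \hfill$\diamond$
\end{remark}

\subsection{Notation.}
The symbol $\tr$ denotes the matrix trace, and $B_r(z)$ is the open disc with center $z$ and radius $r$. Positive constants $c,C$ may change from line to line. We repeatedly use the fact that a complex function $g$ on $\bbR^2$ for which $\db g$ is real has the form $g=\partial h$ with $h$ real. For real $h$ one has $|\partial h|=|\nabla h|$.

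\section{Preliminaries}\label{s2}

In this section we describe the local structure of $\bsD$ at infinity and record a heat kernel estimate.

\subsection{The Setup.}
Since $\sigma_3$ anticommutes with $M=M(V)$, the operators $\bsH_k$ are matrix Schr\"odinger operators,
\begin{equation}\label{Hk}
\bsH_k=-\Delta+M^2+i\sigma_3\partial_xM+(-1)^k\partial_tM,\qquad k=1,2.
\end{equation}
For the same reason, in the coordinates $z=e^{i\theta}(s+iy)$ one has
\[
\bsD=U_\theta(\partial_s+i\sigma_3\partial_y+M)U_\theta,\qquad U_\theta=e^{i\theta\sigma_3/2}.
\]
We call $\bsD$ \emph{straight} if $V$ depends on $y$ only. With $A=i\sigma_3\partial_y+M$, a straight operator satisfies
\begin{equation}\label{straight}
\bsD=U_\theta(\partial_s+A)U_\theta,\quad
\bsH_1=U_\theta^*(-\partial_s^2+A^2)U_\theta,\quad
\bsH_2=U_\theta(-\partial_s^2+A^2)U_\theta^*.
\end{equation}
In particular, the integrand in \eqref{defI} vanishes identically for a straight operator.

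By interpolation, the estimates in Hypothesis \ref{h1} also hold for derivatives, with a smaller $c$. Hence for large $|z|$,
\begin{equation}\label{local}
\|V-V^{(z)}\|_{C^1(B_{c|z|}(z))}\le Ce^{-c|z|},
\end{equation}
where $V^{(z)}=V_j(y)$ if $z\in\Sigma_j$, and $V^{(z)}=\Lambda_j$ if $z$ lies between $\Sigma_j$ and $\Sigma_{j+1}$. In both cases $V^{(z)}$ defines a straight operator.

\subsection{Comparison of Heat Kernels.}

\begin{lemma}\label{heat}
Let $d\in\{1,2\}$, and let $p_\tau$, $\tilde p_\tau$ be the heat kernels of $-\Delta+E$, $-\Delta+\tilde E$ on $\bbR^d$, where $E,\tilde E$ are bounded continuous self-adjoint matrix functions. Put $q_\tau=p_\tau-\tilde p_\tau$, and let $\nabla$ act on the first variable. Then
\[
|q_\tau(\xi,\xi)|+\tau^{1/2}|\nabla q_\tau(\xi,\xi)|
\le C\tau^{1-d/2}e^{C\tau}\sup_{\xi'}e^{-|\xi-\xi'|}|E(\xi')-\tilde E(\xi')|,
\]
where $C$ depends only on $\|E\|_\infty$ and $\|\tilde E\|_\infty$. If $d=2$, then $q_\tau(\xi,\xi)\to(4\pi)^{-1}(\tilde E-E)(\xi)$ as $\tau\downarrow0$.
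\end{lemma}

\begin{proof}
The Dyson series gives
\[
|p_\tau(\xi,\xi')|+\tau^{1/2}|\nabla p_\tau(\xi,\xi')|\le Ce^{C\tau}G_\tau(\xi-\xi'),\qquad
G_\tau(\xi)=\tau^{-d/2}e^{-|\xi|^2/(8\tau)},
\]
and likewise for $\tilde p_\tau$. Insert these bounds into Duhamel's formula
\[
q_\tau=-\int_0^\tau p_{\tau-r}(E-\tilde E)\tilde p_r\,dr.
\]
The product $G_{\tau-r}G_r$ is $C\tau^{-d/2}$ times a Gaussian probability density of variance at most $C\tau$. So $\int G_{\tau-r}(\xi)G_r(\xi)e^{|\xi|}\,d\xi\le C\tau^{-d/2}e^{C\tau}$, and the estimate follows. The limit is the contribution of the first-order terms of the two Dyson series, since the higher terms are $O(\tau)$ when $d=2$.
\end{proof}

For $H=-\Delta+E$, the operator $e^{-H/2}$ is bounded from $L^2$ to $L^\infty$. Thus every bounded operator $S$ satisfies
\begin{equation}\label{diag}
\big|\big(e^{-H/2}Se^{-H/2}\big)(\xi,\xi)\big|\le C\|S\|.
\end{equation}

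\section{The Right-Hand Side of the Trace Formula \eqref{PTF}}\label{s3}

Fix a wall operator $A=A_j$. Since $\Lambda_{j-1}$ and $\Lambda_j$ are invertible, $0$ is not in the essential spectrum of $A$. We first show that the zero modes can be removed by a change of the profile.

\begin{lemma}\label{l3.1}
One has $\dim\ker(A)\le n$. There is $Y\in C_0^\infty(\bbR;\bbC^{n\times n})$ such that the quadratic form of $M(Y)$ is positive definite on $\ker(A)$.
\end{lemma}

\begin{proof}
If $\psi=(\psi_1,\psi_2)\in\ker(A)$, then $\psi'=i\sigma_3M(V_j)\psi$. It follows that $|\psi_1|^2-|\psi_2|^2$ is constant, and hence zero. So $\psi\mapsto\psi_1(0)$ is injective on $\ker(A)$, and there is a unitary matrix $U$ with $\psi_2(0)=U\psi_1(0)$ for all $\psi\in\ker(A)$. Then $(\psi(0),M(U)\psi(0))=|\psi(0)|^2$. Take $Y=\chi U$, where $\chi\ge0$ is a bump function supported sufficiently close to $0$.
\end{proof}

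Put $A^\varepsilon=A+\varepsilon M(Y)$. This is the wall operator with profile $V_j+\varepsilon Y$.

\begin{proposition}\label{p3.2}
The integrals in \eqref{defeta} converge absolutely, and $\eta(A)$ exists. For small $\varepsilon\ne0$ the operator $A^\varepsilon$ is invertible, and
\begin{equation}\label{etajump}
\lim_{\varepsilon\to0\pm}\eta(A^\varepsilon)=\eta(A)\pm\dim\ker(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $k_\varepsilon(\tau,y)=\tr\big(A^\varepsilon e^{-\tau(A^\varepsilon)^2}\big)(y,y)$. For a constant profile $\Lambda$, the heat kernel $\tilde p_\tau$ of $-\partial_y^2+M(\Lambda)^2$ is block diagonal, and its derivative vanishes on the diagonal. So $\tr(i\sigma_3\partial_y\tilde p_\tau+M'\tilde p_\tau)(y,y)=0$ for every block off-diagonal matrix $M'$. Apply Lemma \ref{heat} with $\Lambda=\Lambda_j$ for $y\ge0$ and $\Lambda=\Lambda_{j-1}$ for $y<0$. This gives
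\begin{equation}\label{kbound}
|k_\varepsilon(\tau,y)|\le Ce^{C\tau-c|y|},\qquad\tau>0,
\end{equation}
uniformly for small $\varepsilon$. The same lemma shows that $k_\varepsilon(\tau,y)$ is continuous in $\varepsilon$.

Let $\mu_l(\varepsilon)$, $1\le l\le\dim\ker(A)$, be the eigenvalues of $A^\varepsilon$ that tend to $0$ with $\varepsilon$, and let $\psi_l$ be corresponding orthonormal eigenfunctions. By Lemma \ref{l3.1} and first-order perturbation theory, $\sgn\mu_l(\varepsilon)=\sgn\varepsilon$. The rest of the spectrum stays away from $0$. The $\psi_l$ decay exponentially, uniformly in $\varepsilon$, because they solve ordinary differential systems with hyperbolic limits at $\pm\infty$. Put
\[
r_\varepsilon(\tau,y)=k_\varepsilon(\tau,y)-\sum_l\mu_le^{-\tau\mu_l^2}|\psi_l(y)|^2.
\]
Then $r_\varepsilon$ satisfies \eqref{kbound}. By \eqref{diag}, also $|r_\varepsilon(\tau,y)|\le Ce^{-c\tau}$ for $\tau\ge1$. A weighted geometric mean of the two bounds yields
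\[
|r_\varepsilon(\tau,y)|\le Ce^{-c\tau-c|y|},\qquad\tau>0.
\]
Since $\int_0^\infty(\pi\tau)^{-1/2}\mu e^{-\tau\mu^2}\,d\tau=\sgn\mu$, one obtains
\[
\eta(A^\varepsilon)=\sum_l\sgn\mu_l(\varepsilon)+\int_0^\infty\int_\bbR(\pi\tau)^{-1/2}r_\varepsilon(\tau,y)\,dy\,d\tau
\]
for all small $\varepsilon$, including $\varepsilon=0$. The last term is continuous in $\varepsilon$ by dominated convergence.
\end{proof}

\section{Proof of the Trace Formula \eqref{PTF} and its Implications for the Index}\label{s4}

As in \cite{Ca78}, the trace formula comes from the flux of a current through a large circle. Here the flux is carried by the walls.

\begin{proof}[Proof of Theorem \ref{main1}\,$(i)$]
Let $\omega_\tau(z)$ be the integrand in \eqref{defI}. It vanishes for straight operators. So \eqref{Hk}, \eqref{local}, and Lemma \ref{heat} give
\begin{equation}\label{omega}
|\omega_\tau(z)|\le Ce^{C\tau-c|z|},\qquad\tau>0.
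\end{equation}
As $\tau\downarrow0$, Lemma \ref{heat} shows that $\omega_\tau(z)\to(2\pi)^{-1}\tr(\partial_tM(z))=0$. Thus $I(\tau)$ is well-defined and $I(0+)=0$.

Let $\bsK=\bsD e^{-\tau\bsH_1}$, an operator with a smooth kernel. Then
\[
\partial_\tau\omega_\tau(z)=\tr(\bsK\bsD^*-\bsD^*\bsK)(z,z),\qquad
\bsD^*=-\partial_t+i\sigma_3\partial_x+M.
\]
The terms containing $M$ cancel under the trace. The derivatives in the two variables of the kernel add up to derivatives along the diagonal. Therefore $\partial_\tau\omega_\tau=\operatorname{div}J$, where $J=(\tr\bsK(z,z),-\tr(i\sigma_3\bsK(z,z)))$. The component of $J$ in the direction $e^{i\theta}$ is $\tr(U_\theta^{-2}\bsK(z,z))$.

For a straight operator, \eqref{straight} gives
\[
\bsK(z,z)=(4\pi\tau)^{-1/2}\,U_\theta\big(Ae^{-\tau A^2}\big)(y,y)\,U_\theta.
\]
Its current therefore has the components
\[
J_s=(4\pi\tau)^{-1/2}\tr\big(Ae^{-\tau A^2}\big)(y,y),\qquad
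J_y=-(4\pi\tau)^{-1/2}\tr\big(i\sigma_3Ae^{-\tau A^2}\big)(y,y).
\]
By the argument for \eqref{kbound}, both vanish for a constant profile, and both decay exponentially in $|y|$ for the profile $V_j$.

By \eqref{local} and Lemma \ref{heat}, on the circle $|z|=R$ the current of $\bsD$ differs from these model currents by $O(e^{-cR})$, locally uniformly in $\tau>0$. The divergence theorem and the limit $R\to\infty$ now yield
\[
I(\tau_2)-I(\tau_1)=\sum_{j=1}^N\int_{\tau_1}^{\tau_2}\frac{d\tau}{(4\pi\tau)^{1/2}}\int_\bbR\tr\big(A_je^{-\tau A_j^2}\big)(y,y)\,dy.
\]
Letting $\tau_1\downarrow0$ proves the first formula in \eqref{PTF}. The second follows from Proposition \ref{p3.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}\,$(ii)$, $(iii)$]
Choose $Y_j$ for $A_j$ as in Lemma \ref{l3.1}. Let $(s_j,y_j)$ be the coordinates belonging to $\theta_j$, and let $\chi$ be a smooth function with $\chi(s)=0$ for $s\le0$ and $\chi(s)=1$ for $s\geq1$. Let $\bsD^\varepsilon$ be the operator \eqref{model} with $V$ replaced by $V+\varepsilon\sum_j\chi(s_j)Y_j(y_j)$. It satisfies Hypothesis \ref{h1}, and its wall operators are $A_j^\varepsilon$. Put
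\[
\bsD^{\varepsilon,\delta}=e^{-\delta\langle z\rangle}\bsD^\varepsilon e^{\delta\langle z\rangle}
=\bsD^\varepsilon+\delta\big(\partial_t\langle z\rangle+i\sigma_3\partial_x\langle z\rangle\big).
\]

We claim that for small $\delta$ this operator is Fredholm from $W^{1,2}$ to $L^2$ whenever all $A_j^\varepsilon+\delta$ are invertible. Fix $r>0$. On discs of radius $r$ that recede to infinity, the coefficients of $\bsD^{\varepsilon,\delta}$ approach those of an operator $U_\theta(\partial_s+A+\delta)U_\theta$. Here $A$ is one of the $A_j^\varepsilon$ or has a constant profile $\Lambda_j$. These operators and their adjoints are bounded below by a constant $c_0>0$ that is independent of $r$. Take $r$ large, and use a partition of unity $\sum\chi_k^2=1$ subordinate to such discs with $\sum|\nabla\chi_k|^2\le Cr^{-2}$. One obtains $\|\bsD^{\varepsilon,\delta}\psi\|\ge(c_0/4)\|\psi\|$ for all $\psi$ supported outside a large disc, and likewise for the adjoint. Together with ellipticity and Rellich's theorem, this proves the claim.

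The case $\varepsilon=\delta=0$ proves one direction of $(ii)$. Conversely, let $0\ne\psi\in\ker(A_j)$ and $0\neq\chi_0\in C_0^\infty((1,2))$. The functions $R^{-1/2}\chi_0(s_j/R)U_{\theta_j}^*\psi(y_j)$ have constant norm and tend weakly to $0$ as $R\to\infty$, while their images under $\bsD$ tend to $0$ in norm. So $\bsD$ is not Fredholm.

Next, suppose that $\bsD$ is Fredholm, and let $\Pi_k$ be the projection onto $\ker(\bsH_k)$. By \eqref{diag},
\[
|\omega_\tau(z)-\tr(\Pi_1-\Pi_2)(z,z)|\le Ce^{-c\tau},\qquad\tau\ge1.
\]
Integrate this over $|z|\le\tau^2$, and use \eqref{omega} on the complement. It follows that $I(\tau)\to\ind_0(\bsD)$ as $\tau\to\infty$. Applying this to $\bsD^\varepsilon$ and using part $(i)$ gives
\begin{equation}\label{indeps}
\ind_0(\bsD^\varepsilon)=\frac12\sum_{j=1}^N\eta(A_j^\varepsilon)\qquad\text{for small }\varepsilon\ne0.
\end{equation}

Finally, let $\varepsilon,\delta\ge0$ be small and not both zero. On $\ker(A_j)$ the form of $\varepsilon M(Y_j)+\delta$ is bounded below by $c(\varepsilon+\delta)$, and the second-order correction to the eigenvalues is $O((\varepsilon+\delta)^2)$. So $A_j^\varepsilon+\delta$ is invertible. Hence $\bsD^{0,\delta}$ and $\bsD^{\varepsilon,0}$ are joined by a norm continuous path of Fredholm operators, and $\ind_\delta(\bsD)=\ind_0(\bsD^\varepsilon)$. The same holds for $\varepsilon,\delta\le0$. Now \eqref{index} follows from \eqref{indeps} and \eqref{etajump}.
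\end{proof}

\section{The Web of a Bounded Instanton}\label{s5}

In this section we prove Theorem \ref{main2}. Let $\cS$ be the set of instantons with $|\phi|\le L$. It is translation invariant. By elliptic regularity all derivatives are uniformly bounded on $\cS$, so $\cS$ is compact in $C^\infty_{\rm loc}$. If $|\phi|\le L$ and $a$ is a vacuum nearest to $\phi$, then nondegeneracy of the critical points gives
\begin{equation}\label{quad}
|W(\phi)-w_a|\le C|\phi-a|^2\le C|\nabla W(\phi)|^2.
\end{equation}

\subsection{Vacuum Regions and Rescaling.}

\begin{lemma}\label{vac}
There are $\varepsilon_0,c,C>0$ with the following property. If two solutions $\phi,\tilde\phi$ of \eqref{inst} stay within distance $\varepsilon_0$ of $a\in\cV$ on $B_R(z)$, then
\[
|\phi(z)-\tilde\phi(z)|\le Ce^{-cR}\sup_{B_R(z)}|\phi-\tilde\phi|.
\]
\end{lemma}

\begin{proof}
Applying $\partial$ to \eqref{inst} gives $\Delta\phi=\ol{W''(\phi)}\,\nabla W(\phi)$. The right-hand side is the real gradient of $|\nabla W|^2/2$, a function that is uniformly convex near $a$. So $\Delta|\phi-\tilde\phi|^2\ge c|\phi-\tilde\phi|^2$. Now compare with the positive radial solution of $\Delta g=cg$, which grows exponentially.
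\end{proof}

A disc on which $|\phi-a|\le\varepsilon_0$ will be called an \emph{$a$-disc}. We are free to decrease $\varepsilon_0$. Lemma \ref{vac} with $\tilde\phi=a$ shows that at the center $z$ of an $a$-disc of radius $R$,
\begin{equation}\label{center}
|\phi(z)-a|+|\nabla(u-\ell_a)(z)|\le Ce^{-cR}.
\end{equation}

\begin{lemma}\label{blow}
Let $\phi_k\in\cS$ have potentials $u_k$ with $u_k(0)=0$, and let $r_k\to\infty$. Along a subsequence, $r_k^{-1}u_k(r_k\,\cdot\,)$ converges locally uniformly and in $W^{1,1}_{\rm loc}$ to a tropical polynomial $T$. Moreover, $\phi_k(r_k\,\cdot\,)\to a$ locally uniformly in the region of $a$.
\end{lemma}

\begin{proof}
Since $\nabla u$ is bounded, \eqref{pot} and the divergence theorem give $\int_{B_R}|\nabla W(\phi)|^2\le CR$. The function $|\nabla\phi|^2-|\db\phi|^2$ is a sum of Jacobians, and hence the divergence of a bounded field. So $\int_{B_R}|\nabla\phi|^2\le CR$ as well. Together with \eqref{quad} and the Cauchy--Schwarz inequality, this yields
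\[
\int_{B_R}|\nabla^2u|\le CR,\qquad\int_{B_R}\dist(\partial u,W(\cV))\le CR.
\]
Thus the gradients of the rescaled potentials are bounded in $L^\infty$ and in $BV_{\rm loc}$. A subsequence of the rescaled potentials converges as stated to a subharmonic function $T$ with $\partial T\in BV_{\rm loc}$ and $\partial T\in W(\cV)$ a.e.

The derivative of a $BV$ function with finitely many values consists of its jump part \cite[Sect.~4.4]{AFP00}. So $\nabla^2T$ is a measure whose density has rank one. This density is symmetric and has nonnegative trace, so it is positive semidefinite. Hence $T$ is convex. A convex function with $\partial T\in W(\cV)$ a.e.\ is a tropical polynomial. (Convexity of subharmonic functions with finitely many gradient values goes back to Bergkvist and Rullg\aa rd \cite{BR02}.)

Let $B_{3\rho}(z)$ lie in the region of $a$. There $\Delta T=0$, so the integral of $|\nabla W(\phi_k)|^2$ over $B_{2\rho r_k}(r_kz)$ is $o(r_k)$. Hence there is a concentric disc $B$, with radius between $\rho r_k$ and $2\rho r_k$, such that $\int_{\partial B}|\nabla W(\phi_k)|^2\to0$. The $\phi_k$ are uniformly Lipschitz, so on $\partial B$ the map $\phi_k$ is uniformly close to a single vacuum $a'$. By \eqref{pot} and \eqref{quad},
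\[
\int_B|\nabla W(\phi_k)|^2=\int_{\partial B}\partial_\nu(u_k-\ell_{a'})\le C\int_{\partial B}|\nabla W(\phi_k)|^2\to0.
\]
So $\phi_k$ is uniformly close to $a'$ on all of $B$. Since the gradients converge in $L^1_{\rm loc}$ and the critical values are distinct, $a'=a$ for large $k$.
\end{proof}

The last step is a local form of the argument by which point-like instantons are excluded in \cite{GMW15}.

\subsection{The Uniform Estimate.}
Lemma \ref{blow} approximates $u$ on a disc of radius $r$ only up to an error $o(r)$. We improve this to a bounded error by linking vacuum discs of different sizes.

\begin{proof}[Proof of Theorem \ref{main2}\,$(i)$]
All constants in this proof are uniform on $\cS$. By Lemma \ref{blow} there is a function $\varepsilon(r)\to0$, $r\to\infty$, such that on every closed disc of radius $2r$ the potential $u$ is within $\varepsilon(r)r$ of a tropical polynomial. Let $\gamma$ be the constant of Lemma \ref{lA}, and choose $R_0$ with $\varepsilon(r)\le\gamma/8$ for $r\ge R_0$. Fix $a\in\cV$ and put
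\[
f=u-\ell_a,\qquad\alpha(z,r)=f(z)-\inf_{B_r(z)}f.
\]
Call $z$ \emph{low} if $\alpha(z,R_0)\le\gamma R_0/2$. If $\varepsilon_0$ is small, then by \eqref{quad} the center of every $a$-disc of radius at least $R_0$ is low.

\smallskip\noindent
\emph{Step 1. If $z$ is low, then $\alpha(z,r)=o(r)$ as $r\to\infty$, uniformly.}

Suppose that $r\ge R_0$ and $\alpha(z,r)\le\gamma r/2$. Let $T$ approximate $u$ on $\ol{B_{2r}(z)}$, and put $g=T-\ell_a$. Then $g(z)-\inf_{B_r(z)}g\le3\gamma r/4$. By Lemma \ref{lA}\,$(i)$, $g$ attains its global minimum in $\ol{B_r(z)}$. Hence
\[
\alpha(z,2r)\le\alpha(z,r)+2\varepsilon(r)r\le\gamma(2r)/2.
\]
So the argument can be iterated from $r=R_0$, and summing the increments proves the assertion.

\smallskip\noindent
\emph{Step 2. There is $R_1\ge2R_0/\gamma$ such that the following hold for $\rho\ge R_1$.}\\
$(a)$ \emph{If $z,z'$ are low and $|z-z'|=\rho$, then $B_{\rho/2}(z)$ contains an $a$-disc of radius $\gamma\rho$.}\\
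$(b)$ \emph{If $z,z'$ are centers of $a$-discs of radius $\gamma\rho/2$ and $|z-z'|\le2\rho$, then $|f(z)-f(z')|\le1/\rho$.}

Suppose that one of these statements fails along a sequence $\rho_k\to\infty$. Translate $z$ to $0$ and apply Lemma \ref{blow} with $r_k=\rho_k$. Let $T$ be the limit, and let $Z$ be the convex set of minimizers of $T-\ell_a$. The interior of $Z$ lies in the region of $a$.

In case $(a)$, Step 1 shows that both rescaled points converge to points of $Z$. By Lemma \ref{lA}\,$(ii)$, $Z\cap B_{1/2}(0)$ contains a disc of radius $2\gamma$. The last assertion of Lemma \ref{blow} then provides the required $a$-disc for large $k$, a contradiction.

In case $(b)$, one has $\partial T=w_a$ on both limiting discs, provided $\varepsilon_0$ is small. So their convex hull lies in $Z$. By Lemma \ref{blow}, for large $k$ every point of the segment $[z,z']$ is the center of an $a$-disc of radius $\gamma\rho_k/4$. Then \eqref{center} gives $|f(z)-f(z')|\le C\rho_ke^{-c\rho_k}$, again a contradiction.

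\smallskip\noindent
\emph{Step 3. Any two low points $z,z'$ satisfy $|f(z)-f(z')|\le C$.}

First let $z_1$ be the center of an $a$-disc of radius at least $\gamma|z_1-z|/2$. We construct points $z_k$ with the same property, and we write $\rho_k=|z_k-z|$. As long as $\rho_k\ge R_1$, the point $z_k$ is low. Then $(a)$ gives an $a$-disc of radius $\gamma\rho_k$ whose center $z_{k+1}$ satisfies $\rho_{k+1}\le\rho_k/2$. By $(b)$, $|f(z_k)-f(z_{k+1})|\le1/\rho_k$. These errors sum to at most $2/R_1$. The construction stops within distance $R_1$ of $z$, and $f$ is uniformly Lipschitz. So $|f(z_1)-f(z)|\le C$.

Now let $z,z'$ be low, where we may assume $\rho=|z-z'|\ge R_1$. Let $z_1$ be the center of the disc given by $(a)$. Its distances to $z$ and $z'$ are at most $3\rho/2$. So the preceding paragraph applies to both $(z,z_1)$ and $(z',z_1)$.

\smallskip\noindent
\emph{Step 4. If $z$ is low, then $\inf_{\bbR^2}f\ge f(z)-C$.}

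From a point that is not low, one can move a distance less than $R_0$ and decrease $f$ by more than $\gamma R_0/2$. By Step 1 for $z$, this cannot be repeated indefinitely. So from any starting point one reaches a low point without increasing $f$, and Step 3 applies.

\smallskip\noindent
\emph{Step 5. Conclusion.}

Put $b_a=\sup_{\bbR^2}(\ell_a-u)$, and let $T$ be the maximum of $\ell_a-b_a$ over those $a$ with $b_a<\infty$. Then $T\le u$. By Lemma \ref{blow} there is $R_2$ such that every disc $B_{R_2}(z')$ contains an $a$-disc of radius $R_0$ for some $a$. By Step 4, $u\le\ell_a-b_a+C$ at the center of that disc. In particular $b_a<\infty$, and the Lipschitz bound gives $u(z')\le T(z')+C$. This proves \eqref{trop}.

If $B_R(z)$ lies in the region of $a$, then $u-\ell_a$ oscillates by at most $C$ on this disc. By Lemma \ref{blow}, $B_{R/2}(z)$ is an $a$-disc once $R$ exceeds a uniform constant. So \eqref{center} gives \eqref{expweb}.
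\end{proof}

\subsection{Convergence Along the Walls.}

\begin{proof}[Proof of Theorem \ref{main2}\,$(ii)$]
If $T$ is affine, then $\phi$ is constant by \eqref{expweb}. Otherwise the critical values occurring in $T$ have a convex hull $K$ with $N\ge2$ vertices. No other critical value lies on its edges. So outside a large disc, $\Gamma(T)$ consists of $N$ rays with distinct directions, which separate the regions of consecutive vertices. In view of \eqref{expweb}, it remains to study $\phi$ in a narrow sector around one ray. The argument is the usual one for a Morse--Bott gradient flow.

Let the ray have direction $e^{i\theta}$, and let $a_\pm$ be the adjacent vacua. Then
\begin{equation}\label{dir}
\Re\big(e^{i\theta}(w_{a_+}-w_{a_-})\big)=0.
\end{equation}
In the coordinates $(s,y)$, equation \eqref{inst} reads
\[
\partial_s\phi+G(\phi)=0,\qquad G(f)=if'-e^{-i\theta}\ol{\nabla W(f)}.
\]
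For large $s$ and $0\le\pm y\le2\kappa' s$, with $\kappa'>0$ small, $\phi-a_\pm$ and its derivatives are $O(e^{-c|y|})$. Use a cutoff in $y/s$ to obtain $\tilde\phi$ with $\tilde\phi=\phi$ for $|y|\le\kappa' s$ and $\tilde\phi=a_\pm$ for $\pm y\ge2\kappa' s$. Then $\psi=\partial_s\tilde\phi$ satisfies
\begin{equation}\label{flow}
\psi+G(\tilde\phi)=O(e^{-cs}),
\end{equation}
where the error and all its derivatives are measured in $L^2(dy)$.

Let $(\cdot,\cdot)$ be the real scalar product of $L^2(dy)$. The map $G$ is the gradient of the functional
\[
f\mapsto\Re\int_\bbR\Big[\tfrac12\ol f\cdot if'-e^{i\theta}\big(W(f)-w_{a_+}\big)\Big]dy.
\]
By \eqref{dir} and the decay in $y$, this functional is bounded along $\tilde\phi(s,\cdot\,)$. By \eqref{flow}, its $s$-derivative is $-\|\psi\|^2+O(e^{-cs})$. So $\int^\infty\|\psi\|^2ds<\infty$. In view of the uniform bounds on derivatives, $\psi(s,\cdot\,)\to0$ in $L^2\cap L^\infty$. Thus all limit points of the precompact family $\tilde\phi(s,\cdot\,)$, $s\to\infty$, are solitons.

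Let $\cA(s)$ be the linearization of $G$ at $\tilde\phi(s,\cdot\,)$, a self-adjoint real-linear operator. After conjugation by $e^{i\theta/2}$, its complexification is the wall operator with profile $-W''(\tilde\phi(s,\cdot\,))$. By nondegeneracy of the limit points and compactness,
\[
\|\psi\|\le C\|\cA(s)\psi\|+C|(\psi,\partial_y\tilde\phi)|\qquad\text{for large }s.
\]
By \eqref{dir} one has $(G(\tilde\phi),\partial_y\tilde\phi)=0$. So the last term is $O(e^{-cs})$. Differentiating \eqref{flow} twice gives $\partial_s^2\psi=\cA^2\psi-\cA'\psi+O(e^{-cs})$, where $\|\cA'\|\le C\|\psi\|_\infty\to0$. Therefore,
\[
\frac{d^2}{ds^2}\|\psi\|^2\ge c\|\psi\|^2-Ce^{-cs}\qquad\text{for large }s.
\]
Since $\|\psi\|$ is bounded, the maximum principle shows that it decays exponentially. Hence $\tilde\phi(s,\cdot\,)$ converges exponentially to a soliton, first in $L^2$ and then, by interpolation, uniformly. This verifies Hypothesis \ref{h1}. The remaining assertions follow from Theorem \ref{main1}, since $\dim\ker(A_j)=1$.
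\end{proof}

\section{Computation of the Moduli Spaces for One Field}\label{s6}

From now on $n=1$. We prove Theorem \ref{main3}\,$(i)$, $(ii)$ by reducing \eqref{inst} to a scalar equation that obeys the maximum principle.

\subsection{Convexity of the Potential.}
The first step is a gradient bound in the manner of Modica \cite{Mo85}.

\begin{lemma}\label{modica}
Let $\phi$ be a nonconstant instanton, and put $P=|\partial\phi|^2-|\db\phi|^2$. Then $W'(\phi)$ has no zeros, and either $P<0$ everywhere or $P\equiv0$.
\end{lemma}

\begin{proof}
Put $v=\partial\phi$, $p=\db\phi=\ol{W'(\phi)}$, and $m=W''(\phi)$. Differentiating \eqref{inst} gives
\[
\db v=\partial p=\ol{mp},\qquad\db p=\ol{mv},\qquad\ol{\Delta v}=W'''(\phi)p^2+|m|^2\ol v.
\]
It follows that
\[
\db P=v\,\ol{\partial v}-mp^2,\qquad\Delta P=|\partial v|^2+|m|^2|v|^2-2|m|^2|p|^2.
\]
The first identity implies $|v|^2|\partial v|^2\ge|m|^2|p|^4-2|m||p|^2|\nabla P|$. So, wherever $v\ne0$,
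\begin{equation}\label{Pineq}
\Delta P+\frac{2|m||p|^2}{|v|^2}|\nabla P|\ge\frac{|m|^2P^2}{|v|^2}.
\end{equation}

Suppose that $\sup P>0$. After passing to a limit of translates of $\phi$, we may assume that the supremum is attained. By \eqref{Pineq} and the strong maximum principle, $P$ is then a positive constant, and $W''(\phi)\equiv0$. This forces $\phi$ to be constant, a contradiction. Hence $P\le0$.

It follows that $|\nabla\phi|\le|W'(\phi)|\le C|\phi-a|$ for each $a\in\cV$. By Gronwall's inequality, $\phi$ omits the value $a$. So $p\ne0$, and $v\ne0$ wherever $P=0$. The strong maximum principle applied to \eqref{Pineq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,$(i)$]
Let $\phi$ be nonconstant. By \eqref{pot}, the eigenvalues of $\nabla^2u$ are
\[
\tfrac12\big(\Delta u\pm|\partial^2u|\big)=\tfrac12|p|\big(|p|\pm|v|\big).
\]
So $u$ is convex. Let $T$ and $K$ be as in the proof of Theorem \ref{main2}\,$(ii)$. Since $u-T$ is bounded, the range of $\partial u$ is contained in $K$ and contains the interior of $K$.

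If $K$ is a segment, then $u$ is affine, with one and the same slope, on all lines parallel to the wall. So $W(\phi)$ is constant along these lines, and $\phi$ is a soliton.

If $N\ge3$, the range of $\partial u$ has positive area. Then $P\not\equiv0$, and hence $P<0$. So $u$ is strictly convex, and $W\circ\phi=\partial u$ is a diffeomorphism onto $\operatorname{int}K$. The map $\sigma=\phi\circ(\partial u)^{-1}$ is a bounded continuous right inverse of $W$ on $\operatorname{int}K$. Its cluster set at a point $q\in\partial K$ is connected and lies in the finite set $W^{-1}(q)$. So $\sigma$ extends continuously to $K$. Finally, $\sigma(w_j)=a_j$ by \eqref{expweb}.
\end{proof}

\subsection{The Scalar Equation.}
Fix an admissible polygon $K$. The map $\sigma$ is holomorphic in $\operatorname{int}K$, and $W'(\sigma)\sigma'=1$ there.

To see that $\sigma$ is unique, consider an edge of $K$. Its interior contains no critical value. So two different lifts of the edge with the same endpoints would form a Jordan curve that $W$ maps into a line. This is impossible by the maximum principle. Thus any two choices of $\sigma$ agree on the edge, and by analytic continuation they agree on $K$.

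Put $F(q)=|W'(\sigma(q))|^2$. In $\operatorname{int}K$ one has $|\nabla F|=2|W''(\sigma)|$, so $F$ is Lipschitz on $K$. It vanishes exactly at the vertices. Since the vacua are nondegenerate,
\begin{equation}\label{Flow}
F(q)\ge c\min_j|q-w_j|,\qquad q\in K.
\end{equation}
Extend $F$ to a bounded Lipschitz function on $\bbC$. By \eqref{pot}, the potential of an instanton with polygon $K$ solves
\begin{equation}\label{scalar}
\Delta u=F(\partial u).
\end{equation}
Conversely, let $u$ be a $C^2$ solution of \eqref{scalar} with $\partial u\in\operatorname{int}K$. Then $\phi=\sigma(\partial u)$ is an instanton, because $\db\phi=\sigma'(\partial u)\Delta u=\ol{W'(\phi)}$.

If $h$ is a difference of two solutions of \eqref{scalar}, or a directional derivative of a solution, then $h\in W^{2,2}_{\rm loc}\cap C^1$ and
\begin{equation}\label{drift}
|\Delta h|\le C|\nabla h|\quad\text{a.e.}
\end{equation}
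That is, $h$ solves a linear equation with bounded drift and no zeroth-order term. For such equations the weak and strong maximum principles hold, as does Harnack's inequality \cite[Ch.~8]{GT01}. The latter states that $\sup_{B_R(z)}h\le C_R\,h(z)$ for nonnegative entire solutions, with $C_R$ independent of $z$. Applying it to $(\sup h)-h$ gives the following fact.

\begin{lemma}\label{harnack}
Let $h$ be bounded and satisfy \eqref{drift} on $\bbR^2$. For all $R,\varepsilon>0$ there is a disc of radius $R$ on which $h\ge(\sup h)-\varepsilon$.
\end{lemma}

Let $S_j$ be the sector $\{\ell_j=T_0\}$, and put $d(z)=\dist(z,\Gamma(T_0))$. Every web considered below is at finite Hausdorff distance from $\Gamma(T_0)$. So for an instanton with polygon $K$, \eqref{expweb} gives
\begin{equation}\label{sector}
|\phi(z)-a_j|+|\nabla(u-\ell_j)(z)|\le Ce^{-cd(z)},\qquad z\in S_j,
\end{equation}
where $C$ now depends on $\phi$. Integrate along rays parallel to the bisector of $S_j$. This shows that $u-\ell_j$ has a limit as $d(z)\to\infty$ in $S_j$. We denote the limit by $-b_j(u)$.

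\begin{proposition}\label{comp}
If $u,\tilde u$ are potentials of instantons with polygon $K$, then
\[
\sup_{\bbR^2}|u-\tilde u|\le\max_j|b_j(u)-b_j(\tilde u)|.
\]
\end{proposition}

\begin{proof}
The difference $u-\tilde u$ is bounded, by \eqref{trop}, and it satisfies \eqref{drift}. Every disc of radius $R$ contains points with $d(z)\ge cR$. Apply Lemma \ref{harnack} to $\pm(u-\tilde u)$, and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{exist}
There is $\beta>0$ such that for every $b\in\bbR^N$ there is an instanton with polygon $K$ that has a potential satisfying
\begin{equation}\label{sandwich}
T_b\le u\le U_b,\qquad U_b=\frac1\beta\log\sum_{j=1}^Ne^{\beta(\ell_j-b_j)}.
\end{equation}
\end{proposition}

\begin{proof}
Each $\ell_j-b_j$ solves \eqref{scalar}. We show that $U_b$ is a supersolution. Put $\pi_j=e^{\beta(\ell_j-b_j-U_b)}$, so that $\sum_j\pi_j=1$ and $q=\partial U_b=\sum_j\pi_jw_j\in K$. For every $k$,
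\[
\Delta U_b=\beta\sum_j\pi_j|w_j-q|^2\le\beta\sum_j\pi_j|w_j-w_k|^2\le C\beta(1-\pi_k)\le C\beta|q-w_k|.
\]
The last inequality holds because a line strictly separates $w_k$ from the other vertices. By \eqref{Flow}, $\Delta U_b\le F(\partial U_b)$ for a small $\beta$ that is independent of $b$.

Since $F$ is bounded and continuous, Schauder's fixed point theorem gives a solution of \eqref{scalar} in $B_R(0)$ with boundary values $U_b$. By the maximum principle it satisfies \eqref{sandwich}. By interior estimates, a subsequence converges as $R\to\infty$ to an entire $C^2$ solution $u$ satisfying \eqref{sandwich}. The function $u-U_b$ and its Laplacian are bounded, so $\nabla u$ is bounded.

It remains to show that $\partial u\in\operatorname{int}K$. Let $e$ be a unit vector, and put $h=\partial_eu$ and $h_0=\max_j\partial_e\ell_j$. Suppose that $\sup h>h_0$. By Lemma \ref{harnack}, $h\ge h_0+c$ on arbitrarily long segments of direction $e$. This contradicts the boundedness of $u-T_b$. So $h\le h_0$. Moreover, $h$ is not constant, since $T_b$ has different slopes at the two ends of a line of direction $e$. By the strong maximum principle, $h<h_0$. As $e$ is arbitrary, $\partial u\in\operatorname{int}K$.

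Thus $\phi=\sigma(\partial u)$ is an instanton. Its polygon is $K$ because $u-T_b$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,$(ii)$]
One has $0\le U_b-T_b\le\beta^{-1}\log N$, and $U_b-T_b\to0$ as $d(z)\to\infty$. So the solution in Proposition \ref{exist} has $b_j(u)=b_j$. By Proposition \ref{comp} it is the only one with these limits. Every instanton with polygon $K$ has a potential, and hence a vector $b(u)$. The potential is unique up to a constant, and adding a constant to $u$ shifts $b(u)$ by a multiple of $(1,\dots,1)$.
\end{proof}

\begin{remark}
The bounds \eqref{sandwich} also describe the ends of the moduli spaces. Suppose that $b_j$ converges for $j\in J$, where $|J|\ge3$, and that $b_j\to+\infty$ for $j\notin J$. Every limit of the $u_b$ satisfies \eqref{sandwich} with the maximum and the sum taken over $J$. By uniqueness, $\phi_b$ converges locally uniformly to the corresponding instanton of the polygon spanned by $\{w_j\}_{j\in J}$.

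For a quadrilateral, the moduli space modulo translations is a line. At its two ends, the instanton splits into the two pairs of triple junctions given by the two triangulations. This is the pairing of ends that is postulated in \cite{GMW15}. \hfill$\diamond$
\end{remark}

\section{The Witten Index of an Instanton}\label{s7}

We conclude with the proof of Theorem \ref{main3}\,$(iii)$. Let $\phi=\phi_b$, $u=u_b$, and $m=W''(\phi)$. The real adjoint of \eqref{lin} is
\[
\cL^*\chi=-\partial\chi-\ol{m\chi}.
\]
Let $\ker_\delta$ denote the real null space in $e^{\delta\langle z\rangle}L^2(\bbR^2)$, and let $\delta>0$ be small. Since $\bsD$ is the complexification of $\cL$,
\begin{equation}\label{realind}
\ind_{\pm\delta}(\bsD)=\dim\ker_{\pm\delta}(\cL)-\dim\ker_{\mp\delta}(\cL^*).
\end{equation}
By elliptic regularity, elements of $\ker_{-\delta}$ decay exponentially in the pointwise sense.

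If $\cL\psi=0$, then $\db(W'(\phi)\psi)=2\Re\big(m\ol{W'(\phi)}\psi\big)$. So there is a real function $h_\psi$, unique up to a constant, with
\begin{equation}\label{hpsi}
\partial h_\psi=W'(\phi)\psi,\qquad|\Delta h_\psi|\le2|m||\nabla h_\psi|.
\end{equation}

The first assertion of the next lemma is an analog of automatic transversality for holomorphic curves \cite{HLS97}.

\begin{lemma}\label{l7.1}
One has $\ker_{-\delta}(\cL^*)=\{0\}$, $\ker_{-\delta}(\cL)=\{0\}$, and $\ker_\delta(\cL^*)\ne\{0\}$.
\end{lemma}

\begin{proof}
Let $\chi\in\ker_{-\delta}(\cL^*)$. The bounded functions $\psi_1=\partial_t\phi$ and $\psi_2=\partial_x\phi$ solve $\cL\psi_k=0$. Hence $\db(\psi_k\ol\chi)=\ol{m\psi_k\chi}-m\psi_k\chi$ is purely imaginary, and $i\psi_k\ol\chi=\partial f_k$ with $f_k$ real. The gradients of the $f_k$ decay exponentially. So, by Stokes' theorem,
\[
0=\int_{\bbR^2}\Im\big(\ol{\partial f_1}\,\partial f_2\big)=\int_{\bbR^2}|\chi|^2\,\Im\big(\ol{\psi_1}\psi_2\big)=\frac14\int_{\bbR^2}|\chi|^2P.
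\]
Since $P<0$, one concludes that $\chi=0$.

If $\psi\in\ker_{-\delta}(\cL)$, then $h_\psi$ has a limit at infinity. By \eqref{hpsi} and the maximum principle, $h_\psi$ is constant. Since $W'(\phi)$ has no zeros, $\psi=0$.

Finally, $\chi=i\ol{W'(\phi)}$ is bounded and nonzero, and $\partial\chi=i\ol mW'(\phi)=-\ol{m\chi}$.
\end{proof}

\begin{lemma}\label{l7.2}
The space of bounded solutions of $\cL\psi=0$ has dimension at least $N-1$.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded solution. By \eqref{sector} and \eqref{hpsi}, $h_\psi$ has a limit as $d(z)\to\infty$ in each sector $S_j$. This defines a linear map from the bounded solutions to $\bbR^N/\bbR(1,\dots,1)$. We show that it is onto.

Fix $b'\in\bbR^N$ and put
\[
h^\varepsilon=(u_{b+\varepsilon b'}-u_b)/\varepsilon,\qquad\psi^\varepsilon=(\phi_{b+\varepsilon b'}-\phi_b)/\varepsilon.
\]
By Proposition \ref{comp}, the $h^\varepsilon$ are uniformly bounded. By \eqref{drift} and interior estimates, so are their gradients. Thus $|W(\phi_{b+\varepsilon b'})-W(\phi_b)|\le C\varepsilon$. Since $\sigma$ is uniformly continuous, $\phi_{b+\varepsilon b'}\to\phi_b$ uniformly as $\varepsilon\downarrow0$.

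By \eqref{sector} and Lemma \ref{vac}, there is $R$ such that for small $\varepsilon$ and $d(z)\ge R$,
\[
|\psi^\varepsilon(z)|\le Ce^{-cd(z)}\|\psi^\varepsilon\|_\infty\le\tfrac12\|\psi^\varepsilon\|_\infty.
\]
On the set $\{d\le R\}$ the function $W'(\phi)$ is bounded away from zero, by Lemma \ref{modica} and the convergence to solitons. So $|\psi^\varepsilon|\le C$ there. Altogether,
\[
|\psi^\varepsilon(z)|+|\nabla h^\varepsilon(z)|\le Ce^{-cd(z)},
\]
uniformly in $\varepsilon$. Also $\db\psi^\varepsilon$ is uniformly bounded. Hence, along a subsequence, $\psi^\varepsilon\to\psi$ and $h^\varepsilon\to h_\psi$ locally uniformly, where $\psi$ is bounded and $\cL\psi=0$. Each $h^\varepsilon$ has the limit $-b'_j$ in $S_j$. By the uniform decay of the gradients, so does $h_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,$(iii)$]
By Lemma \ref{l7.1}, the Fredholm operator \eqref{weighted} is onto. By \eqref{realind} and Lemmas \ref{l7.1} and \ref{l7.2},
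\[
\ind_\delta(\bsD)\ge N-1,\qquad\ind_{-\delta}(\bsD)\le-1.
\]
On the other hand, \eqref{index} gives $\ind_\delta(\bsD)-\ind_{-\delta}(\bsD)=N$. So both inequalities are equalities. Theorem \ref{main1} now yields
\[
\ind_W(\bsD)=\frac12\sum_{j=1}^N\eta(A_j)=\frac N2-1.\qedhere
\]
\end{proof}

\appendix
\section{Two Facts on Tropical Polynomials}\label{sA}

The following lemma was used in Section \ref{s5}. Its second part depends on the assumption that no three critical values are collinear.

\begin{lemma}\label{lA}
Assume Hypothesis \ref{h2}. There is $\gamma>0$ with the following properties. Let $T$ be a tropical polynomial, let $a\in\cV$, put $g=T-\ell_a$, and let $Z$ be the possibly empty set of global minimizers of $g$.\\
$(i)$ If $Z\cap\ol{B_r(z)}=\emptyset$, then $\inf_{B_r(z)}g\le g(z)-\gamma r$.\\
$(ii)$ If $z,z'\in Z$ and $|z-z'|=1$, then $Z\cap B_{1/2}(z)$ contains a disc of radius $2\gamma$.
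\end{lemma}

\begin{proof}
$(i)$ Every subdifferential of $g$ is the convex hull of a subset of the finite set $\{\nabla(\ell_{a'}-\ell_a)\,|\,a'\in\cV\}$. Choose $\gamma$ so that each such hull that does not contain $0$ has distance at least $\gamma$ from $0$. Let $z'$ minimize $g$ on $\ol{B_r(z)}$. Since $z'\notin Z$, it lies on the boundary circle, and $g$ has a subgradient $\xi$ at $z'$ that is a positive multiple of $z-z'$. Moreover, $|\xi|\ge\gamma$. Hence $g(z)\ge g(z')+\gamma r$.

$(ii)$ We may take $z=0$. Then
\[
Z=\bigcap_{a'\ne a}\{\ell_{a'}-\ell_a\le t_{a'}\},\qquad t_{a'}\in[0,\infty].
\]
Suppose that the assertion fails for every $\gamma$. Pass to a sequence of counterexamples, with $\gamma\to0$ and $a$ fixed, along which $z'$ and all $t_{a'}$ converge. The limiting inequalities hold on a unit segment $[0,z']$. If one of them is an equality at $z'/4$, then its normal is orthogonal to the segment. This can happen for at most one $a'$, since no three critical values are collinear. So there is a closed disc in $B_{1/2}(0)$, near $z'/4$, on which all limiting inequalities are strict. This disc lies in $Z$ for all late members of the sequence, a contradiction.
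\end{proof}

\end{document}
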